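\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Gaussian approximation of order $1/n$ for centred balls:\\
five eigenvalues suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
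We study the norm of a sum of independent centred vectors $\xi_i$ in a Hilbert
space, with total covariance $\Sigma$. First, we prove that its Kolmogorov
distance to the norm of the matching Gaussian vector is at most
$C\sum_i\E|\xi_i|^4/\tr\Sigma^2$. The constant depends only on the share of
$\tr\Sigma^2$ carried by the eigenvalues from the fifth one on. This answers a
question of Naumov, Samsonov, Spokoiny and Ulyanov, whose bound of order $1/n$
needs six non-degenerate directions, and it removes their other assumptions.
Five cannot be replaced by four.

Second, we obtain the same accuracy for the Gaussian approximation of the
multiplier bootstrap, for any weights with a finite fourth moment.

Both results rest on a Poisson reweighting of the sum, which reduces the problem
at high frequencies to a five-dimensional one.
\end{abstract}

\section{Introduction}

A confidence ball for a mean is calibrated through the distribution of a norm.
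Let $\xi_1,\dots,\xi_n$ be independent centred random vectors in a separable real
Hilbert space $H$, and let
\[
S=\sum_{i=1}^n\xi_i,\qquad \Sigma=\Cov(S),\qquad G\sim\ND(0,\Sigma).
\]
The error made by calibrating the ball with $G$ in place of $S$ is
\[
\Delta=\sup_{z\ge0}\bigl|\P\{|S|\le z\}-\P\{|G|\le z\}\bigr|.
\]
Centred ellipsoids reduce to this case by a linear map. The same quantity appears
after linearization of an $M$-estimator. For instance, Kroshnin, Spokoiny and
Suvorikova \cite{KSS} validate the multiplier bootstrap for Bures--Wasserstein
barycenters by bounding it twice, for the data and for the reweighted data.

For normalized sums, the error over all convex sets is in general of order
$n^{-1/2}$. Bentkus \cite{B03} and Rai\v{c} \cite{R19} bound it with a factor
$d^{1/4}$ in dimension $d$. Ling \cite{Ling} and Zhilova \cite{Z1} have recently
removed this factor, and Zhilova \cite{Z2} treats the class of ellipsoids.

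For centred balls the first Edgeworth correction vanishes, so one can hope for
the rate $n^{-1}$. Without smoothness assumptions this is delicate, because
lattice-valued summands lead to the counting of integer points in ellipsoids.
Esseen \cite{E45} obtains the rate $n^{-d/(d+1)}$. Bentkus and G\"otze
\cite{BG97} reach $n^{-1}$ for i.i.d.\ summands and $d\ge9$, including
$d=\infty$. G\"otze and Zaitsev \cite{GZ14} lower the dimension to $d\ge5$. Their
explicit bound depends on $d$ and on $\det\Sigma$. In growing dimension, Fang and
Koike \cite{FK} prove the bound $n^{-1/8}+(d/n)^{1/6}$ for isotropic sums whose
summands have bounded coordinate fourth moments.

The closest result is due to Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU}.
It allows non-identical distributions and is stated in terms of
\[
\mathrm r=\frac{\tr\Sigma}{\|\Sigma\|},\qquad
\mathrm v=\frac{\tr\Sigma^2}{\|\Sigma\|^2}.
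\]
They assume a balance of the covariances of the summands, an $L_4$--$L_2$
equivalence of their marginals, $\mathrm r\le C_\Sigma\mathrm v$, and
$\mathrm v\ge6$. Under these conditions they prove $\Delta\le C\,\mathrm r/n$.
They show that the bound fails for $\mathrm v=4$, and leave open whether it holds,
with the same uniformity, for $\mathrm v\ge5$.

The goal of this study is to answer that question.

\subsection{Contribution of this paper}

Theorem~\ref{thm:main} states that
\[
\Delta\le C\,\frac{\sum_{i=1}^n\E|\xi_i|^4}{\tr\Sigma^2},
\]
where $C$ depends only on the share of $\tr\Sigma^2$ left after deleting the four
largest eigenvalues. No other assumption is made. In particular,
Corollary~\ref{cor:rank} gives the bound of \cite{NSSU} for
$\mathrm v\ge4+\varepsilon$, with any fixed $\varepsilon>0$. The proof does not use
their theorem. Corollary~\ref{cor:boot} applies the result to the multiplier
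bootstrap.

Our argument resembles the scheme of \cite{KSS}. There a randomly reweighted sum
stands in for the original one, and the two are compared through tail sums of the
squared eigenvalues of their covariances, as in \cite{GNSU}. We use reweighting
inside the proof. With Poisson weights the sum becomes infinitely divisible, so it
splits into identically distributed pieces whatever the laws of the $\xi_i$. A
spectral tail then guarantees five pieces in general position.

Several tools are borrowed. The symmetrization of a quadratic phase and
the splitting of a sum into blocks go back to G\"otze \cite{G79}. The Poisson
majorant of a characteristic function, and its use with H\"older's inequality,
are classical for concentration functions \cite{P75}. The passage to integer
bilinear forms and lattices follows \cite{BG97,GZ14}, and is also used in
\cite{NSSU}, as are covariance partitions and a second-order expansion. The one
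deep result we quote is a lattice estimate of Buterus, G\"otze, Hille and Margulis
\cite{BGHM}. As in \cite{B03,R19}, we divide derivatives between the test function
and a Gaussian density. The new steps are the reduction to dimension five under a
fourth moment alone (Proposition~\ref{prop:decay}) and a frequency-dependent
version of this division (Proposition~\ref{prop:low}).

\subsection{Organization of the paper and notation}

Section~\ref{sec:main} states the main result. Section~\ref{sec:poisson} develops
the reweighting argument and proves the theorem. Section~\ref{sec:boot} treats the
bootstrap. The appendices contain the remaining proofs.

We write $|x|$ for the norm of a vector, and $\|K\|$, $\|K\|_\F$, $\|K\|_1$ for
the operator, Frobenius and trace norms. If $K\succeq0$ has eigenvalues
$\lambda_1\ge\lambda_2\ge\dots$, we set
\[
\Lambda_r(K)=\Bigl(\sum_{j\ge r}\lambda_j^2\Bigr)^{1/2}.
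\]
This is the Frobenius distance from $K$ to the operators of rank less than $r$.
Hence $\Lambda_r$ is $1$-Lipschitz for $\|\cdot\|_\F$, and
$\Lambda_1(K)=\|K\|_\F$. The derivative in direction $y$ is $D_y$. A prime on a
summand denotes an independent copy. The symbol $\lesssim$ hides constants that
depend only on the number $b$ in Assumption~\eqref{asm:spec} below.

\section{Gaussian approximation for centred balls}\label{sec:main}

We impose two conditions. The summands have finite fourth moments,
\begin{equation}\label{asm:mom}
L=\sum_{i=1}^n\E|\xi_i|^4<\infty, \tag{$M$}
\end{equation}
and $\Sigma$ is not too close to an operator of rank four: for some $b\in(0,1)$,
\begin{equation}\label{asm:spec}
\Lambda_5(\Sigma)\ge b\,\Lambda_1(\Sigma)>0. \tag{$\Lambda$}
\end{equation}
Assumption~\eqref{asm:spec} does not bound the fifth eigenvalue from below, since
many small eigenvalues can supply the tail.

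\begin{theorem}\label{thm:main}
Under Assumptions~\eqref{asm:mom} and~\eqref{asm:spec},
\[
\sup_{z\ge0}\bigl|\P\{|S|\le z\}-\P\{|G|\le z\}\bigr|
\le C(b)\,\frac{L}{\tr\Sigma^2},
\]
where $C(b)$ depends only on $b$.
\end{theorem}

The proof is at the end of Section~\ref{sec:poisson}. We do not track the
dependence of $C(b)$ on $b$.

\begin{remark}
Let $\xi_i=X_i/\sqrt n$ with i.i.d.\ $X_i$. The bound becomes
$C(b)\E|X_1|^4/(n\tr\Sigma^2)$. For $\Sigma=I_d$ and $d\ge5$ one can take
$b^2=1/5$. Thus $\Delta\le C\,\E|X_1|^4/(nd)$ with an absolute constant, which is
of order $d/n$ when $\E|X_1|^4$ is of order $d^2$.
\end{remark}

The next corollary answers the question of \cite{NSSU}. Write
$\Sigma_i=\Cov(\xi_i)$.

\begin{corollary}\label{cor:rank}
Suppose that $n\tr\Sigma_i\le C_1\tr\Sigma$ and
$\E\ip{y}{\xi_i}^4\le K_4\ip{y}{\Sigma_iy}^2$ for all $i$ and all $y\in H$. If
$\mathrm v\ge4+\varepsilon$ with $\varepsilon>0$, then
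\[
\Delta\le C_\varepsilon\,C_1K_4\,\frac{\mathrm r^2}{\mathrm v\,n},
\]
where $C_\varepsilon$ depends only on $\varepsilon$. If also
$\mathrm r\le C_\Sigma\mathrm v$, then
$\Delta\le C_\varepsilon C_1K_4C_\Sigma\,\mathrm r/n$.
\end{corollary}

\begin{proof}
We have $\Lambda_5^2(\Sigma)\ge(\mathrm v-4)\|\Sigma\|^2$, so \eqref{asm:spec}
holds with $b^2=\varepsilon/(4+\varepsilon)$. Expanding $|\xi_i|^2$ in an
orthonormal basis and using Minkowski's inequality gives
$\E|\xi_i|^4\le K_4(\tr\Sigma_i)^2$. Hence $L\le C_1K_4(\tr\Sigma)^2/n$.
\end{proof}

\begin{remark}
Three examples in \cite{NSSU} show that these statements are sharp. For Rademacher
vectors in $\R^4$, the sequence $n\Delta$ is unbounded. So $\Lambda_5$ cannot be
replaced by $\Lambda_4$, and $\varepsilon=0$ is not allowed. For an isotropic
Gaussian scale mixture with $d\to\infty$ and $d=o(n)$, the error is of order
$d/n$, which is the order of $L/\tr\Sigma^2$. Finally, there are arrays with
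$\mathrm v$ bounded and $\mathrm r^2$ of order $n$ for which $\Delta$ does not tend
to zero. This is exactly where the bound $\mathrm r^2/(\mathrm vn)$ stops tending
to zero.
\end{remark}

\section{Poisson reweighting of quadratic phases}\label{sec:poisson}

In this section and in the appendices, $H=\R^d$, $\Lambda_1(\Sigma)=1$, and
$0<L\le L_0$, where $L_0$ is small enough in terms of $b$. The proof of
Theorem~\ref{thm:main} explains why this loses no generality.

For a random vector $Y$ and $t>0$, let
\[
\psi_Y(t)=\sup_{x\in\R^d}\bigl|\E\,e^{\ii t|Y+x|^2/2}\bigr|.
\]
Adding an independent vector to $Y$ cannot increase $\psi_Y$. For a finite
symmetric measure $\nu$, put
\[
q_\nu(y)=\int\bigl(1-\cos\ip{y}{x}\bigr)\,d\nu(x),
\]
and let $\Pi(\nu)$ be the compound Poisson law with characteristic function
$e^{-q_\nu}$. For independent $U\sim\Pi(\nu)$ and $V\sim\Pi(\tilde\nu)$, define
\[
\Phi_t(\nu,\tilde\nu)=\E\,e^{\ii t\ip{U}{V}}
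=\E\,e^{-q_\nu(tV)}=\E\,e^{-q_{\tilde\nu}(tU)}.
\]
To a sum $Y=\sum_i\zeta_i$ of independent centred vectors we attach the measure
$\nu_Y=\frac12\sum_i\operatorname{Law}(\zeta_i-\zeta_i')$. Thus $\Pi(\nu_Y)$ is
obtained by drawing each symmetrized summand a $\mathrm{Po}(1/2)$ number of times.
It satisfies
\begin{equation}\label{eq:numom}
\int x\otimes x\,d\nu_Y=\Cov(Y),\qquad
\int|x|^4\,d\nu_Y\le8\sum_i\E|\zeta_i|^4.
\end{equation}
The first lemma allows us to pass to the reweighted sums.

\begin{lemma}\label{lem:sym}
Let $Y$ be a sum of independent centred vectors, and let $X$ be independent of it.
Then
\[
\psi_{X+Y}(t)^2\le\E\,e^{-q_{\nu_Y}(t(X-X'))}.
\]
If $X$ is also such a sum, the right-hand side is at most $\Phi_t(\nu_X,\nu_Y)$.
\end{lemma}

\begin{proof}
Write $\varphi_Y$ for the characteristic function of $Y$. The inequality
$|\varphi|\le e^{-(1-|\varphi|^2)/2}$, applied to each summand, gives
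$|\varphi_Y|\le e^{-q_{\nu_Y}}$. By the Cauchy--Schwarz inequality in $Y$,
\[
\bigl|\E\,e^{\ii t|X+Y+x|^2/2}\bigr|^2
\le\E\,e^{\ii t\ip{X-X'}{Y+x}+\ii t(|X|^2-|X'|^2)/2}
\le\E\,|\varphi_Y(t(X-X'))|.
\]
This proves the first claim. With $V\sim\Pi(\nu_Y)$, the right-hand side of that
claim equals $\E|\varphi_X(tV)|^2$, which is at most $\E\,e^{-q_{\nu_X}(tV)}$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $\mu$ be a random symmetric measure whose total mass is bounded by a constant.
If $\E q_\mu\le q_\nu$ pointwise, then
$\Phi_t(\nu,\tilde\nu)^{1/2}\le\E\,\Phi_t(\mu,\tilde\nu)^{1/2}$.
The same holds in the second argument.
\end{lemma}

\begin{proof}
For each $y$, Jensen's inequality gives
\[
\exp\bigl(-q_\nu(ty)-\E\log\Phi_t(\mu,\tilde\nu)\bigr)
\le\E\,\frac{e^{-q_\mu(ty)}}{\Phi_t(\mu,\tilde\nu)}.
\]
The right-hand side integrates to one against $\Pi(\tilde\nu)(dy)$. Hence
$\Phi_t(\nu,\tilde\nu)\le\exp\E\log\Phi_t(\mu,\tilde\nu)$. Take square roots and
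apply Jensen's inequality again.
\end{proof}

We shall need to bound $\psi_Y$ for several modifications of $S$. Call a sum
$Y=\sum_i\zeta_i$ of independent centred vectors \emph{regular} if
\[
\sum_i\E|\zeta_i|^4\le16L,\qquad
\Lambda_1(\Cov Y)\le2,\qquad \Lambda_5(\Cov Y)\ge b/20.
\]

\begin{proposition}[Decay of the phase]\label{prop:decay}
Every regular sum $Y$ satisfies
\[
\psi_Y(t)\lesssim(1+t)^{-5/2}\quad\text{for }0<t\le L^{-1/2},
\qquad
\int_{L^{-1/2}}^{1/L}\psi_Y(t)\,\frac{dt}{t}\lesssim L.
\]
\end{proposition}

\begin{proof}
Let $K=\Cov Y$. By Lemma~\ref{lem:part}, $Y$ splits into two independent sums
whose covariances $K_1,K_2$ satisfy $\|K_j-K/2\|_\F\le4\sqrt L$. Let
$\nu_1,\nu_2$ be their measures. Lemma~\ref{lem:sym} gives
$\psi_Y(t)^2\le\Phi_t(\nu_1,\nu_2)$.

\emph{Five pieces in general position.} Take independent
$U_1,\dots,U_5\sim\Pi(L\nu_1)$ and $V_1,\dots,V_5\sim\Pi(L\nu_2)$, and form the
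$5\times5$ matrix $B$ with entries $B_{lj}=\ip{V_l}{U_j}/L$. If $V\sim\Pi(\mu)$
has covariance $K_\mu$ and $T\succeq0$, the cumulant formula gives
\[
\E\ip{V}{TV}^2
=(\tr TK_\mu)^2+2\tr\bigl((TK_\mu)^2\bigr)+\int\ip{x}{Tx}^2d\mu
\le3(\tr TK_\mu)^2+\int\ip{x}{Tx}^2d\mu .
\]
Together with \eqref{eq:numom}, this yields $\E\ip{V_1}{K_1V_1}^2\lesssim L^2$ and
$\E\ip{x}{V_1}^4\lesssim L^2|x|^4$. Conditioning on $V_1$, we get
\[
\E\ip{U_1}{V_1}^4
=3L^2\,\E\ip{V_1}{K_1V_1}^2+L\int\E\ip{x}{V_1}^4\,d\nu_1(x)\lesssim L^4.
\]
So the entries of $B$ have bounded fourth moments. Each term of $\det B$ is a
product of five independent entries, hence $\E(\det B)^4\lesssim1$.

Next, $L^5\det B=\ip{U_1\wedge\dots\wedge U_5}{V_1\wedge\dots\wedge V_5}$. The
two exterior products are independent, with covariance operators
$5!\,L^5\wedge^5K_1$ and $5!\,L^5\wedge^5K_2$. Therefore
\[
\E(\det B)^2=(5!)^2\tr\bigl((\wedge^5K_1)(\wedge^5K_2)\bigr).
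\]
The operator $\wedge^5K_j$ is a restriction of $K_j^{\otimes5}$, so it is within
$O(\sqrt L)$ of $\wedge^5(K/2)$ in Frobenius norm. By \eqref{eq:e5},
$\|\wedge^5K\|_\F^2\ge\Lambda_5(K)^{10}/5!$. Thus $\E(\det B)^2\gtrsim1$ when $L_0$
is small. The Paley--Zygmund and Markov inequalities, with
$\|B^{-1}\|\le\|B\|^4/|\det B|$, now provide $p>0$ and $\kappa<\infty$, depending
only on $b$, such that the event
\[
\mathcal G=\{\|B\|\le\kappa,\ \|B^{-1}\|\le\kappa\}
\]
has probability at least $2p$.

\emph{Reduction to dimension five.} Write $\mathbf U=(U_1,\dots,U_5)$ and
$\mathbf V=(V_1,\dots,V_5)$. The event
$\mathcal U=\{\P(\mathcal G\mid\mathbf U)\ge p\}$ has probability at least $p$.
Set $\rho^2=p/(5L)$, which is at least one for small $L_0$, and
\[
\mu_{\mathbf U}=\frac{\rho^2}{2}\sum_{j=1}^5(\delta_{U_j}+\delta_{-U_j}).
\]
Define $\mu_{\mathbf V}$ in the same way. Since $a\ge1-e^{-a}$,
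\[
q_{\nu_1}(y)=\frac{q_{L\nu_1}(y)}{L}
\ge\frac{\E\bigl(1-\cos\ip{y}{U_1}\bigr)}{L}
=\frac{\E\,q_{\mu_{\mathbf U}}(y)}{p}
\ge\E\bigl[q_{\mu_{\mathbf U}}(y)\bigm|\mathcal U\bigr].
\]
Likewise $q_{\nu_2}\ge\E[q_{\mu_{\mathbf V}}\mid\mathbf U,\mathcal G]$ for every
value of $\mathbf U$ in $\mathcal U$. Two applications of Lemma~\ref{lem:holder}
give
\begin{equation}\label{eq:five}
\psi_Y(t)\le\E^*\,\Phi_t(\mu_{\mathbf U},\mu_{\mathbf V})^{1/2},
\end{equation}
where $\E^*$ is the expectation under a probability measure that is carried by
$\mathcal G$ and does not depend on $t$.

The law $\Pi(\mu_{\mathbf U})$ is that of $\sum_jk_jU_j$, where the multipliers
$k_j$ are independent differences of two independent $\mathrm{Po}(\rho^2/2)$
variables. Consequently,
\[
\Phi_t(\mu_{\mathbf U},\mu_{\mathbf V})=\E\,e^{2\pi\ii\theta\ip{Bk}{k'}},
\qquad\theta=\frac{tL}{2\pi}.
\]
By Lemma~\ref{lem:lattice}, the square root of this quantity is
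$\lesssim(\rho^2\theta)^{-5/2}\lesssim t^{-5/2}$ for $\theta\le1/\rho$. This range
contains all $t\le L^{-1/2}$, and $\psi_Y\le1$, so the first claim follows from
\eqref{eq:five}. In the integral, the part with $\theta\le1/\rho$ contributes
$O(L^{5/4})$. By the same lemma, the rest contributes $O(\rho^{-2})=O(L)$.
\end{proof}

Now let
\[
f(t)=\E\,e^{\ii t|S|^2/2},\qquad g(t)=\E\,e^{\ii t|G|^2/2}.
\]
The second ingredient compares these functions at lower frequencies. Its proof is
in Appendix~\ref{app:interp}.

\begin{proposition}[Comparison of the phases]\label{prop:low}
For $0<t\le L^{-1/2}$,
\[
|f(t)-g(t)|\lesssim L\,t^2\,(1+t)^{-9/4}\log(2+t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_m$ be the projector onto the first $m$ eigenvectors of $\Sigma$. For large
$m$, the vectors $P_m\xi_i$ satisfy \eqref{asm:spec} with $b/2$, and their fourth
moments are no larger. The events $\{|P_mS|\le z\}$ decrease to $\{|S|\le z\}$,
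and the same holds for $G$. It is therefore enough to treat $H=\R^d$. By scaling,
$\Lambda_1(\Sigma)=1$. If $L>L_0$, the claim holds with $C(b)=1/L_0$.

By Lemma~\ref{lem:gauss}, $|g(t)|\lesssim(1+t)^{-5/2}$. Hence $|G|^2/2$ has a
density bounded in terms of $b$. Esseen's smoothing inequality \cite{P75}, with
cut-off $1/L$, gives
\[
\Delta\lesssim L+\int_0^{L^{-1/2}}|f-g|\,\frac{dt}{t}
+\int_{L^{-1/2}}^{1/L}|f|\,\frac{dt}{t}
+\int_{L^{-1/2}}^{\infty}|g|\,\frac{dt}{t}.
\]
The first integral is $O(L)$ by Proposition~\ref{prop:low}, because
$t(1+t)^{-9/4}\log(2+t)$ is integrable on $(0,\infty)$. The second is $O(L)$ by
Proposition~\ref{prop:decay}, because $S$ is regular. The third is $O(L^{5/4})$.
\end{proof}

The number five enters twice. At low frequencies, the decay $t^{-5/2}$ must beat
the factor $t^2$. At high frequencies, Statement~\ref{stat:GM} is used with
exponent $1/2$, which requires a dimension larger than four.

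\section{Application to the multiplier bootstrap}\label{sec:boot}

We return to the setting of Section~\ref{sec:main}. Let $w_1,\dots,w_n$ be i.i.d.\
weights, independent of the data $\xi=(\xi_i)$, with $\E w_1=\operatorname{Var}w_1=1$
and $m_4=\E(w_1-1)^4<\infty$. Put
\[
S_w=\sum_{i=1}^n(w_i-1)\xi_i,\qquad \hat\Sigma=\sum_{i=1}^n\xi_i\otimes\xi_i,
\]
and let $\hat G\sim\ND(0,\hat\Sigma)$ given $\xi$. Given the data, each summand of
$S_w$ lies on its own line. Theorems for identically distributed summands
therefore do not apply, whereas Theorem~\ref{thm:main} does.

\begin{corollary}\label{cor:boot}
Under Assumptions~\eqref{asm:mom} and~\eqref{asm:spec},
\[
\E\,\sup_{z\ge0}\bigl|\P\{|S_w|\le z\mid\xi\}-\P\{|\hat G|\le z\mid\xi\}\bigr|
\lesssim m_4\,\frac{L}{\tr\Sigma^2}.
\]
\end{corollary}

\begin{proof}
Scale so that $\Lambda_1(\Sigma)=1$. Since $\E\|\hat\Sigma-\Sigma\|_\F^2\le L$, we
have $\|\hat\Sigma-\Sigma\|_\F\le b/2$ outside an event of probability at most
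$4L/b^2$. In that case $\Lambda_5(\hat\Sigma)\ge b/2$ and
$1/2\le\Lambda_1(\hat\Sigma)\le3/2$. Theorem~\ref{thm:main}, applied
conditionally, bounds the supremum by $4C(b/3)\,m_4\sum_i|\xi_i|^4$. Take
expectations and use $m_4\ge1$.
\end{proof}

Under these assumptions, both Gaussian approximations for norms in the scheme of
\cite{KSS} thus have order $1/n$ for i.i.d.\ data, with no explicit dimension
factor. The linearization and the comparison of $\hat\Sigma$ with $\Sigma$ are
separate steps. We make no claim that the total bootstrap error has order $1/n$.

\appendix

\section{Spectral bounds}

Let $K\succeq0$ have eigenvalues $\lambda_j$. After any four indices are deleted,
the remaining $\lambda_j^2$ sum to at least $\Lambda_5(K)^2$. Choosing five
distinct indices one at a time therefore gives
\begin{equation}\label{eq:e5}
\|\wedge^5K\|_\F^2=\sum_{j_1<\dots<j_5}\lambda_{j_1}^2\cdots\lambda_{j_5}^2
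\ge\Lambda_5(K)^{10}/5!.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $Z\sim\ND(0,K)$ and $g_K(t)=\E\,e^{\ii t|Z|^2/2}$. Then
\[
\psi_Z(t)=|g_K(t)|=\prod_j(1+t^2\lambda_j^2)^{-1/4}
\le\bigl(1+t^{10}\Lambda_5(K)^{10}/5!\bigr)^{-1/4}.
\]
Moreover, for $K_0,K_1\succeq0$ and $K_s=(1-s)K_0+sK_1$,
\[
|g_{K_1}(t)-g_{K_0}(t)|\le\frac t2\,\|K_1-K_0\|_1\max_{0\le s\le1}|g_{K_s}(t)|.
\]
\end{lemma}

\begin{proof}
For $Z\sim\ND(0,\lambda)$ on the line,
\[
\E\,e^{\ii t(Z+x)^2/2}
=(1-\ii t\lambda)^{-1/2}\exp\frac{\ii tx^2}{2(1-\ii t\lambda)},
\]
and the exponent has non-positive real part. Multiply over the eigendirections and
use \eqref{eq:e5}. For the second claim, the logarithmic derivative of
$g_{K_s}(t)$ in $s$ is
$\frac{\ii t}{2}\tr\bigl((I-\ii tK_s)^{-1}(K_1-K_0)\bigr)$, and
$\|(I-\ii tK_s)^{-1}\|\le1$.
\end{proof}

\begin{lemma}\label{lem:part}
Let $\zeta_i$ be independent centred vectors with total covariance $K$. For each
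$m\ge2$, the indices can be divided into $m$ groups such that the covariance of
each group is within $(\sum_i\E|\zeta_i|^4)^{1/2}$ of $K/m$ in Frobenius norm.
\end{lemma}

\begin{proof}
Assign the indices to groups independently and uniformly. The expected sum of the
$m$ squared distances is
$(1-1/m)\sum_i\|\Cov\zeta_i\|_\F^2\le\sum_i\E|\zeta_i|^4$.
\end{proof}

\section{Lattice bounds}

Let $\mathrm{SL}(2,\R)$ act on $\R^m\times\R^m$ by
$T(x,y)=(T_{11}x+T_{12}y,\,T_{21}x+T_{22}y)$, and put
\[
\mathsf d_a=\begin{pmatrix}1/a&0\\0&a\end{pmatrix},\qquad
\mathsf u_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\qquad
\mathsf k_\phi=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}.
\]
For a lattice $\Gamma\subset\R^{2m}$, let $\alpha(\Gamma)$ be the supremum of
$1/\det\Gamma'$ over its sublattices $\Gamma'$ of any rank. Here $\det\Gamma'$ is
the covolume of $\Gamma'$ in its span, and $\det\{0\}=1$.

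\begin{statement}[{\cite[Theorem~5.12]{BGHM}}; see also \cite{GZ14}]\label{stat:GM}
If $\gamma m>2$, then for every lattice $\Gamma\subset\R^{2m}$ and every
$T\in\mathrm{SL}(2,\R)$,
\[
\int_0^{2\pi}\alpha(T\mathsf k_\phi\Gamma)^\gamma\,d\phi
\le C(\gamma,m)\,\|T\|^{\gamma m-2}\,\alpha(\Gamma)^\gamma.
\]
\end{statement}

We use it with $m=5$ and $\gamma=1/2$. For $s=\tan\phi\in[0,1]$ and $a\ge1$,
\[
\mathsf d_a\mathsf u_s=
\begin{pmatrix}\cos\phi&-a^{-2}\sin\phi\\0&1/\cos\phi\end{pmatrix}
\mathsf d_a\mathsf k_\phi .
\]
The triangular factor and its inverse are bounded, so this factor changes $\alpha$
by at most a constant multiple. Hence
\begin{equation}\label{eq:GM}
\int_0^1\alpha(\mathsf d_a\mathsf u_s\Gamma)^{1/2}\,ds
\lesssim a^{1/2}\alpha(\Gamma)^{1/2},\qquad a\ge1.
\end{equation}

We also recall that $\alpha(\Gamma)$ is comparable with the number
$\mathfrak n(\Gamma)$ of lattice points in the closed unit ball. Indeed, by
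averaging over centres, some ball of radius $1/2$ contains $\gtrsim1/\det\Gamma'$
points of a given sublattice $\Gamma'$, and their differences lie in the unit
ball. Conversely, let $\Gamma'$ be generated by the points of $\Gamma$ in the unit
ball. Its Voronoi cells in its span have volume $\det\Gamma'$ and bounded diameter,
so $\mathfrak n(\Gamma)\lesssim1/\det\Gamma'$. Finally, a cube of diameter one
contains at most $\mathfrak n(\Gamma)$ lattice points. This gives
\begin{equation}\label{eq:theta}
\sum_{x\in\Gamma}e^{-|x|/\kappa}\lesssim\mathfrak n(\Gamma)\asymp\alpha(\Gamma),
\end{equation}
where $\kappa=\kappa(b)\ge1$ is the constant from the proof of
Proposition~\ref{prop:decay}.

\begin{lemma}\label{lem:lattice}
Let $\rho\ge1$, and let $B$ be a $5\times5$ matrix with $\|B\|,\|B^{-1}\|\le\kappa$.
Let $k,k'\in\Z^5$ have independent coordinates with characteristic function
$e^{-\rho^2(1-\cos s)}$. Then $\Psi(\theta)=\E\,e^{2\pi\ii\theta\ip{Bk}{k'}}$
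satisfies
\[
0\le\Psi(\theta)\lesssim(\rho^2\theta)^{-5}\quad\text{for }0<\theta\le1/\rho,
\qquad
\int_{1/\rho}^1\Psi(\theta)^{1/2}\,\frac{d\theta}{\theta}\lesssim\rho^{-2}.
\]
\end{lemma}

\begin{proof}
For real $\lambda$, Cauchy's formula gives
\[
\P\{k_1=j\}=\frac1{2\pi}\int_{-\pi}^{\pi}
e^{\rho^2(\cosh(\lambda+\ii s)-1)-j(\lambda+\ii s)}\,ds
\lesssim\rho^{-1}e^{\rho^2(\cosh\lambda-1)-j\lambda}.
\]
Taking $\lambda=\pm1/\rho$, we get $\P\{k_1=j\}\lesssim\rho^{-1}e^{-|j|/\rho}$.
Integrate out $k'$ and use $1-\cos2\pi x\ge8\operatorname{dist}(x,\Z)^2$. This
shows that $\Psi\ge0$ and
\begin{equation}\label{eq:Psi}
\Psi(\theta)\lesssim\rho^{-5}\sum_{j,l\in\Z^5}e^{-|j|/\rho-\rho|l-\theta Bj|}
\lesssim\rho^{-5}\alpha(\mathsf d_\rho\mathsf u_\theta\Gamma),
\qquad\Gamma=B\Z^5\times\Z^5,
\end{equation}
where the last step is \eqref{eq:theta}.

Suppose that $a\ge1$ and $0<a\theta\le2$. A point of
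$\mathsf d_a\mathsf u_\theta\Gamma$ in the unit ball corresponds to $j,l\in\Z^5$
with $|Bj|\le a$ and $|l-\theta Bj|\le1/a$. Then $|l|\le3$, and for each $l$ the
vector $Bj$ lies in a ball of radius $1/(a\theta)$. Therefore
\begin{equation}\label{eq:count}
\alpha(\mathsf d_a\mathsf u_\theta\Gamma)\lesssim(a\theta)^{-5}.
\end{equation}
With $a=\rho$, this proves the first claim.

Now let $1/\rho\le\delta\le1$ and $\theta_0\in[\delta,2\delta]$. We have
\[
\mathsf d_\rho\mathsf u_{\theta_0+\delta^2s}\Gamma
=\mathsf d_{\rho\delta}\mathsf u_s\Gamma_0,
\qquad\Gamma_0=\mathsf d_{1/\delta}\mathsf u_{\theta_0}\Gamma,
\]
and $\alpha(\Gamma_0)\lesssim1$ by \eqref{eq:count}. By \eqref{eq:GM} and
\eqref{eq:Psi}, the mean of $\Psi^{1/2}$ over $[\theta_0,\theta_0+\delta^2]$ is
$\lesssim\rho^{-5/2}(\rho\delta)^{1/2}$. Covering $[\delta,2\delta]$ by
$\lceil1/\delta\rceil$ such intervals gives
\[
\int_\delta^{2\delta}\Psi(\theta)^{1/2}\,\frac{d\theta}{\theta}
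\lesssim\rho^{-2}\delta^{1/2}.
\]
It remains to sum over $\delta=2^j/\rho\le1$, $j\ge0$.
\end{proof}

\section{Gaussian interpolation}\label{app:interp}

This appendix proves Proposition~\ref{prop:low}. Fix $0<t\le L^{-1/2}$ and set
$\ell=t^2L\le1$. We first truncate the summands at a level that depends on $t$,
without changing their means.

\begin{lemma}\label{lem:trunc}
There are independent centred vectors $\xi_i^\circ$, with sum $S^\circ$ and total
covariance $\Sigma^\circ$, such that
\[
|\xi_i^\circ|\le2t^{-1/2},\qquad\E|\xi_i^\circ|^4\le16\,\E|\xi_i|^4,\qquad
\|\Sigma^\circ-\Sigma\|_1\le4tL\le4\sqrt L,
\]
and
\[
\bigl|f(t)-\E\,e^{\ii t|S^\circ|^2/2}\bigr|+|g(t)-g_{\Sigma^\circ}(t)|
\lesssim\ell\,(1+t)^{-5/2}.
\]
\end{lemma}

\begin{proof}
Put $R=t^{-1/2}$ and $m_i=\E\,\xi_i\mathbf 1\{|\xi_i|>R\}$. Then
$|m_i|/R\le t^2\E|\xi_i|^4\le1$. Let $\zeta_i$ be independent of everything else,
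equal to $Rm_i/|m_i|$ with probability $|m_i|/R$ and to zero otherwise. Define
\[
\xi_i^\circ=\xi_i\mathbf 1\{|\xi_i|\le R\}+\zeta_i.
\]
This vector is centred, $|\xi_i^\circ|\le2R$, and
$\E|\xi_i^\circ|^4\le8(\E|\xi_i|^4+R^3|m_i|)\le16\,\E|\xi_i|^4$. Also
\[
\|\Cov\xi_i^\circ-\Cov\xi_i\|_1
\le\E|\xi_i|^2\mathbf 1\{|\xi_i|>R\}+2|m_i|^2+R|m_i|\le4t\,\E|\xi_i|^4,
\]
and $\P\{\xi_i^\circ\ne\xi_i\}\le2t^2\E|\xi_i|^4$.

Replace $\xi_i$ by $\xi_i^\circ$ one index at a time. The sum
$Y=\sum_{j<i}\xi_j^\circ+\sum_{j>i}\xi_j$ is regular, since its covariance is
within $5\sqrt L$ of $\Sigma$. The $i$th replacement costs at most
$2\P\{\xi_i^\circ\ne\xi_i\}\psi_Y(t)$. Proposition~\ref{prop:decay} now gives the
bound for $f$, and Lemma~\ref{lem:gauss} gives the bound for $g$.
\end{proof}

We rescale so that the frequency equals one. Let
\[
\eta_i=\sqrt t\,\xi_i^\circ,\qquad K=t\Sigma^\circ,\qquad h(x)=e^{\ii|x|^2/2}.
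\]
Then $|\eta_i|\le2$, $\sum_i\E|\eta_i|^4\le16\ell$, and $\|K\|\le2t$. Take
$G_K\sim\ND(0,K)$ independent of the $\eta_i$. For $u\in[0,1]$ and a set $J$ of at
most two indices, define
\[
W_u^J=c\sum_{i\notin J}\eta_i+\sqrt u\,G_K,\qquad c=\sqrt{1-u}.
\]
By Lemma~\ref{lem:part}, we can fix groups $I_1,\dots,I_7$ such that, for every
$J$, the covariance of $\sum_{i\in I_k\setminus J}\eta_i$ is within $12\sqrt\ell$
of $K/7$ in Frobenius norm. In law,
\begin{equation}\label{eq:blocks}
W_u^J=G_0+Y_1+\dots+Y_7,\qquad Y_k=c\sum_{i\in I_k\setminus J}\eta_i+G_k,
\end{equation}
where $G_0,\dots,G_7\sim\ND(0,uK/8)$ are independent. With $\lambda_j$ the
eigenvalues of $K$, set
\[
\omega=\max_{J,k}\psi_{Y_k}(1),\qquad
N=\sum_j\min\{u\lambda_j^2,1\},\qquad
A=1+\min\{\|K\|,u^{-1/2}\}.
\]
All three quantities depend on $u$. The number $N$ can be large, and the next
lemma shows that $\omega$ compensates for it.

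\begin{lemma}\label{lem:omega}
For $0<u<1$, we have $(1+N)\,\omega\lesssim(1+t)^{-9/4}$.
\end{lemma}

\begin{proof}
It suffices to prove $\omega\lesssim(1+t)^{-5/2}$ and
$\omega\lesssim(1+N)^{-10}$, and to multiply these bounds with exponents $9/10$
and $1/10$. If $u\ge1/2$, both follow from $\psi_{Y_k}\le\psi_{G_k}$ and
Lemma~\ref{lem:gauss}. Indeed, the product there is then at most $e^{-c_0N}$ with
an absolute $c_0>0$.

Let $u<1/2$, and write $Y_k=Y+G_k$. The sum $t^{-1/2}Y$ is regular, because its
covariance is within $O(\sqrt L)$ of $c^2\Sigma/7$ and $c^2\ge1/2$.
Proposition~\ref{prop:decay} gives the first bound.

For the second bound we may assume $N\ge1$. Let $T$ have the same eigenvectors as
$K$ and eigenvalues $\frac14\min\{u\lambda_j,1/\lambda_j\}$. Then
\[
T\preceq uK/4,\qquad\|T\|\le1,\qquad\tr TK=N/4,\qquad
\|T\|_\F^2\le N,\qquad\|TK\|_\F^2\le N.
\]
Take $V\sim\Pi(\nu_Y)$ and $Z\sim\ND(0,T)$. Since $G_k-G_k'\sim\ND(0,uK/4)$,
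Lemma~\ref{lem:sym} gives
\[
\psi_{Y_k}(1)^2\le\E\,e^{-u\ip{V}{KV}/8}\le\E\,e^{-\ip{V}{TV}/2}
=\E\,e^{-q_{\nu_Y}(Z)}.
\]
Put $K_Y=\Cov Y\preceq K$. By Taylor's formula,
\[
q_{\nu_Y}(Z)\ge\frac12\ip{Z}{K_YZ}-\frac1{24}\int\ip{Z}{x}^4\,d\nu_Y(x).
\]
The quadratic form has mean $\tr TK_Y\ge N/56-6\sqrt N$. Its deviation from the
mean has $L_{40}$ norm
$\lesssim\|T^{1/2}K_YT^{1/2}\|_\F\le\|TK\|_\F\le\sqrt N$. By Minkowski's
inequality and \eqref{eq:numom}, the integral has $L_{40}$ norm
$\lesssim\ell\le1$. Hence $q_{\nu_Y}(Z)\ge N/112-\Xi$ with
$\E|\Xi|^{40}\lesssim N^{20}$. Markov's inequality yields
\[
\psi_{Y_k}(1)^2\le e^{-N/224}+\P\{|\Xi|\ge N/224\}\lesssim N^{-20}.\qedhere
\]
\end{proof}

We now bound derivatives. Let $P$ be the spectral projector of $K$ for the
eigenvalues above $u^{-1/2}$, and let $Q=I-P$. Derivatives along the range of $P$
will be moved onto the Gaussian density, and the others will act on $h$. The cost
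of one derivative is measured by
\[
\beta(y)^2=\ip{y}{KQy}+\ip{Py}{(uK)^{-1}Py}.
\]
The choice of the threshold $u^{-1/2}$ ensures that
\begin{equation}\label{eq:beta}
\beta(y)\le\sqrt A\,|y|,\qquad
\sum_i\E\beta(\eta_i)^2=\frac Nu,\qquad
\sum_{i,j}\E\ip{Q\eta_i}{\eta_j'}^2=\|KQ\|_\F^2\le\frac Nu.
\end{equation}

\begin{lemma}\label{lem:der}
Let $0<u<1$ and $|J|\le2$.

(i) If $m\le6$ and $|z|\le2$, then
\[
\bigl|\E D_{y_1}\cdots D_{y_m}h(W_u^J+z)\bigr|
\lesssim\omega A^{m/2}|y_1|\cdots|y_m|.
\]

(ii) Let $|v|,|y|,|y'|\le2$, $y_4,y_5,y_6\in\{y,y'\}$, and $0\le s\le1$. Put
\[
\sigma=|y|+|y'|,\qquad\beta_*=\beta(y)+\beta(y')+\sigma^2,\qquad
\chi=|\ip{Qv}{y}|+|\ip{Qv}{y'}|.
\]
Then
\[
\bigl|\E D_v^3D_{y_4}D_{y_5}D_{y_6}h(W_u^J+sy)\bigr|
\lesssim\omega\,|v|^2\sigma^2\bigl(A^2\beta(v)\beta_*+A^{5/2}\chi\bigr).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:blocks}, write $D_{y_a}=D_{Py_a}+D_{Qy_a}$, and expand. Gaussian
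integration by parts in $PG_0$ replaces the derivatives $D_{Py_a}$ by a Hermite
polynomial of $PG_0$. Its $L_2$ norm is bounded by a constant times the product of
the corresponding $\beta(y_a)$.

The derivatives $D_{Qy_a}$ multiply $h(x)$ by a sum over partial pairings of their
indices. A pair $\{a,a'\}$ contributes $\ii\ip{Qy_a}{y_{a'}}$, and an unpaired
index contributes $\ii\ip{Qy_a}{x}$. Substitute $x=z+G_0+Y_1+\dots+Y_7$ in the
linear factors and expand again. There are at most six such factors, so each
product omits some $Y_k$. Integrating $h$ over that $Y_k$ gives a factor of modulus
at most $\omega$. The Hermite polynomial is independent of the linear factors. We
obtain
\begin{equation}\label{eq:pair}
\bigl|\E D_{y_1}\cdots D_{y_m}h(W_u^J+z)\bigr|
\lesssim\omega\sum_\pi\prod_{\{a,a'\}\in\pi}|\ip{Qy_a}{y_{a'}}|\;
\E\prod_{a\text{ unpaired}}\bigl(X(y_a)+|\ip{Qy_a}{z}|\bigr),
\end{equation}
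where $\pi$ runs over the partial pairings of $\{1,\dots,m\}$ and
\[
X(y)=\beta(y)+|\ip{Qy}{G_0}|+\sum_{k=1}^7|\ip{Qy}{Y_k}|.
\]
Each inner product in $X(y)$ has variance at most $\beta(y)^2$, and
$|\ip{Qy}{\eta_i}|\le2|y|$. Rosenthal's inequality and \eqref{eq:beta} give
\begin{equation}\label{eq:ros}
\E X(y)^p\lesssim(\sqrt A\,|y|)^{p-2}\beta(y)^2\le(\sqrt A\,|y|)^p,
\qquad2\le p\le6.
\end{equation}
Claim (i) follows from \eqref{eq:pair} by H\"older's inequality.

For (ii), take $y_1=y_2=y_3=v$ and $z=sy$. Expand the factors
$X(v)+|\ip{Qv}{z}|$ in \eqref{eq:pair}. Call a term mixed if it contains
$|\ip{Qv}{z}|$, or a pair that joins $\{1,2,3\}$ to $\{4,5,6\}$. Bound one such
factor by $\chi$ and the others as in (i). Since $\sigma\le4$, a mixed term is
$\lesssim A^{5/2}\chi|v|^2\sigma^2$.

Any other term is the expectation of a product of two factors, one from each
triple of indices. The first factor is at most $X(v)^3$ or $|v|^2X(v)$. By
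\eqref{eq:ros} with $p=6$ or $p=2$, its $L_2$ norm is $\lesssim A|v|^2\beta(v)$.
The second factor is at most $X_*^3$ or $\sigma^2X_*$, where
$X_*=X(y)+X(y')+\sigma^2$. In the same way, its $L_2$ norm is
$\lesssim A\sigma^2\beta_*$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Lemma~\ref{lem:trunc}, it is enough to bound $|H(1)-H(0)|$, where
$H(u)=\E h(W_u^\varnothing)$. For a smooth $F$ whose derivatives grow at most
polynomially, and for $0<u<1$,
\begin{equation}\label{eq:path}
\frac{d}{du}\E F(W_u^J)=\frac12\sum_{j=1}^n\E D_{\eta_j'}^2F(W_u^J)
-\frac1{2c}\sum_{j\notin J}\E D_{\eta_j}F(W_u^J).
\end{equation}
For $j\notin J$, we write $W_u^J=W_u^{J\cup\{j\}}+c\eta_j$ and apply Taylor's
formula in $c\eta_j$, with integral remainder. Terms linear in $\eta_j$ have mean
zero, and the second derivatives from the two sums cancel.

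First take $F=h$ and $J=\varnothing$, and expand up to fourth derivatives. Define
\[
F_i(x)=\E D_{\eta_i''}^3h(x),\qquad\tau_i(u)=\E F_i(W_u^{\{i\}}).
\]
The remainders involve $D_{\eta_i'}^2D_{\eta_i}^2h$ and $D_{\eta_i}^4h$ at the
points $W_u^{\{i\}}+s\eta_i$, $0\le s\le1$. Lemma~\ref{lem:der}(i) gives
\begin{equation}\label{eq:first}
\Bigl|H'(u)+\frac c4\sum_i\tau_i(u)\Bigr|\lesssim\ell A^2\omega.
\end{equation}

Since $h$ is even, $F_i$ is odd, and so $\tau_i(1)=\E F_i(G_K)=0$. We apply
\eqref{eq:path} again, with $F=F_i$ and $J=\{i\}$, and expand up to third
derivatives of $F_i$. The index $j=i$ contributes a fifth derivative of $h$. By
Lemma~\ref{lem:der}(i), these contributions sum over $i$ to at most a constant
times
\[
\omega A^{5/2}\sum_i\E|\eta_i|^2\,\E|\eta_i|^3\lesssim\ell A^{5/2}\omega.
\]
An index $j\ne i$ contributes averages of $D_{\eta_j'}^2D_{\eta_j}F_i$ and
$D_{\eta_j}^3F_i$ at the points $W_u^{\{i,j\}}+s\eta_j$, with bounded coefficients.
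We use Lemma~\ref{lem:der}(ii) with $v=\eta_i''$, $y=\eta_j$ and $y'=\eta_j'$. By
the Cauchy--Schwarz inequality and \eqref{eq:beta},
\[
\sum_i\E|v|^2\beta(v)\lesssim\sqrt{\frac{\ell N}{u}},\qquad
\sum_j\E\sigma^2\beta_*\lesssim\sqrt{\frac{\ell(1+N)}{u}},\qquad
\sum_{i,j}\E|v|^2\sigma^2\chi\lesssim\ell\sqrt{\frac Nu}.
\]
Since $A^{1/2}\lesssim u^{-1/2}$, these estimates combine to
\begin{equation}\label{eq:second}
\sum_i|\tau_i'(u)|\lesssim\frac{\ell A^2(1+N)\,\omega}{u}.
\end{equation}

As $\tau_i(1)=0$, we have $\int_0^1|\tau_i|\,du\le\int_0^1u\,|\tau_i'|\,du$. From
\eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:omega},
\[
|H(1)-H(0)|\lesssim\ell\int_0^1A^2(1+N)\,\omega\,du
\lesssim\ell\,(1+t)^{-9/4}\int_0^1\bigl(1+\min\{4t^2,1/u\}\bigr)\,du.
\]
The last integral is $O(\log(2+t))$, and $\ell=t^2L$.
\end{proof}

\end{document}
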